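\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Beating Ranking and Water-filling by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Tang, Wu, and Zhang (FOCS 2020) showed that neither Ranking nor Water-filling is optimal for fully online matching. Their Balanced Ranking algorithm is $0.569$-competitive on bipartite graphs, and their Eager Water-filling algorithm is $0.592$-competitive for fractional matching on general graphs. Both proofs take their price functions from large linear programs solved by computer.

We give short, self-contained proofs of both theorems with explicit price functions. For Balanced Ranking, we mix a Ranking price and a Water-filling price in proportion $7:1$ and show that the guarantees of the two algorithms mix in the same proportion. This gives the slightly better ratio $\frac78\Omega+\frac18(2-\sqrt2)>0.5694$, where $\Omega e^{\Omega}=1$. For Eager Water-filling, the minimum of two linear functions suffices, and the verification amounts to completing squares.
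\end{abstract}

\section{Introduction}

In the online bipartite matching problem of Karp, Vazirani, and Vazirani~\cite{KVV}, one side of a graph is given in advance, and the vertices of the other side must be matched as they arrive. Two algorithms attain the optimal competitive ratio $1-\frac1e$. Ranking~\cite{KVV} gives every vertex a random rank and favors small ranks. Water-filling~\cite{KP}, a fractional algorithm, favors the vertices that have been matched the least.

\paragraph{Fully Online Matching.}
Huang et al.~\cite{HKT} extended the problem so that every vertex has an arrival and a deadline. In this model the ratio of Ranking on bipartite graphs is exactly $\Omega=0.56714\ldots$, and that of Water-filling is exactly $2-\sqrt2=0.58578\ldots$~\cite{HKT,HPT}. Huang, Tang, Wu, and Zhang~\cite{HTWZ} improved on both with two new algorithms, Balanced Ranking and Eager Water-filling.

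These algorithms are parameterized by price functions, and the analysis in~\cite{HTWZ} leads to systems of integral inequalities that the functions must satisfy. The systems are discretized on grids of mesh $1/100$ and $1/1000$ and passed to an LP solver. An appendix then bounds the errors between grid points.

\subsection{Our Contributions}

We prove both theorems of~\cite{HTWZ}, for the same algorithms, by arguments that can be checked by hand.

\paragraph{Beating Ranking on Bipartite Graphs.}
Balanced Ranking prices a vertex at $g(y)+f(x)$, where $y$ is its rank and $x$ is the probability that it has been matched. Define
\begin{equation}\label{eq:functions}
h(y)=\min\Big\{\frac{\Omega}{1-y},\ \Omega+y\Big\},\qquad
\phi(x)=1-\frac{1-x}{\sqrt2},\qquad
g=\frac78\cdot\frac{h}{1+\Omega},\qquad f=\frac18\cdot\phi .
\end{equation}

\begin{theorem}\label{thm:br}
With the functions in Eqn.~\eqref{eq:functions}, Balanced Ranking has competitive ratio at least $\frac78\Omega+\frac18(2-\sqrt2)>0.5694$ for fully online matching on bipartite graphs.
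\end{theorem}

The main idea is to analyze $f$ and $g$ separately. The lower bound in~\cite{HTWZ} is too weak to allow this, and the two functions are coupled there through a third, convex function. We instead split the value of a matched edge into a \emph{rank account} of $\frac78$ and a \emph{level account} of $\frac18$. The level account obeys the known inequality for Water-filling, provided that we credit a vertex at its deadline even when it finds no partner. The rank account pays for this credit. So we need an analysis of Ranking that still gives $\Omega$ when an unmatched vertex has a slightly negative gain, and the function $h$ provides one.

The supporting lemmas also become shorter. A contraction defines the lookahead water levels, and an inclusion between sets of available vertices replaces the alternating path lemma.

\paragraph{Beating Water-filling.}
For the fractional problem we use a price function with two linear pieces.

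\begin{theorem}\label{thm:ewf}
With the price function $\min\{\frac14+\frac78x,\ \frac{103}{300}+\frac7{12}x\}$, Eager Water-filling is $0.592$-competitive for fractional fully online matching on general graphs.
\end{theorem}

Here we keep the lower bound on the gains from~\cite{HTWZ}. The new step is to use the maximum slope of the price function to eliminate all variables but one, which leaves two quadratics.

\subsection{Other Related Works}

We use the randomized primal dual method of Devanur, Jain, and Kleinberg~\cite{DJK}, phrased in terms of prices as in Eden et al.~\cite{EFFS}. The two algorithms, their dual assignments, and the use of lookahead to bound a passive gain by an integral are from~\cite{HTWZ}. The function $\phi$, the identity~\eqref{eq:square}, and the description of an edge by three threshold ranks are due to Huang et al.~\cite{HPT}. Up to scaling, their gain function for Ranking has the same hyperbolic piece as $h$, followed by a constant piece. Our linear piece creates the slack that pays for the credit. Comparing available sets by induction is standard in the one-sided model~\cite{DJK}; see Mihail and Tr\"obst~\cite{MT} for a related argument in the fully online model. We prove everything that we use.

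Tang and Zhang~\cite{TZ} obtained a better fractional ratio using history-based prices, again optimized by a linear program. The combined version~\cite{HTWZ26} of this line of work states the ratio as $0.599$, along with an upper bound of $0.6132$. We do not treat that algorithm.

\section{Preliminaries}

\paragraph{Model.}
An instance is a graph $G=(V,E)$ with an ordering of the arrivals and deadlines of its vertices, fixed in advance by an adversary. An edge is revealed once both endpoints have arrived, which always happens before the deadline of either. It can be matched, irrevocably, until the earlier of the two deadlines. A fractional algorithm may match any fraction of an edge, as long as the total $x_v$ at each vertex $v$, its \emph{water level}, is at most $1$. An algorithm is $\Gamma$-competitive if its expected matching size is always at least $\Gamma$ times the offline optimum.

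\paragraph{Online Primal Dual Framework.}
Both algorithms divide the value of each match between its endpoints. We write $\alpha_v$ for the total gain of $v$.

\begin{lemma}[\cite{DJK}]\label{lem:pd}
If the gains are nonnegative and $\E[\alpha_u+\alpha_v]\ge\Gamma$ for every edge $(u,v)$, then the algorithm is $\Gamma$-competitive.
\end{lemma}
\begin{proof}
For any integral or fractional matching $x^*$, the expected size of the algorithm's matching is
$\sum_v\E[\alpha_v]\ge\sum_{(u,v)\in E}x^*_{uv}\,\E[\alpha_u+\alpha_v]\ge\Gamma\sum_{(u,v)\in E}x^*_{uv}$.
\end{proof}

\section{Balanced Ranking}

In this section $G$ is bipartite, and $f,g,h,\phi$ are as in Eqn.~\eqref{eq:functions}. Put $\kappa=\frac{7}{8(1+\Omega)}$, so that $g=\kappa h$. We have $h(y)=\frac{\Omega}{1-y}$ on $[0,1-\Omega]$ and $h(y)=\Omega+y$ on $[1-\Omega,1]$. Thus $h$ is continuous and rises with slope at least $\Omega$ through the values
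\[
h(0)=\Omega,\qquad h(1-\Omega)=1,\qquad h(1)=1+\Omega .
\]

\subsection{Matching with Ranks and Lookahead Water Levels}

Call a vertex \emph{available} if it is unmatched and its deadline has not passed. This includes vertices that have yet to arrive. The algorithm of~\cite{HTWZ} is as follows.
\begin{itemize}
\item Each vertex $v$ draws an independent uniform rank $y_v\in[0,1]$ when it arrives.
\item If $u$ is unmatched at its deadline, each available neighbor $v$ makes the \emph{offer} $1-g(y_v)-f(x_v^{(u)})$. Vertex $u$ chooses the neighbor $v$ with the largest offer, if there is one, with ties broken by order of arrival. Then $\alpha_u$ is this offer, $\alpha_v=g(y_v)+f(x_v^{(u)})$, and $v$ is called \emph{passive}.
\end{itemize}
All gains are nonnegative because $g(1)+f(1)=1$.

The \emph{lookahead water level} $x_v^{(u)}$ is the probability that $v$ is passive right \emph{after} $u$'s deadline. It depends on the instance revealed so far and not on the realized ranks. Since it also enters $u$'s decision, it is defined by a fixed-point equation.

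\begin{lemma}\label{lem:levels}
Given the lookahead water levels at all earlier deadlines, those at $u$'s deadline exist and are unique.
\end{lemma}
\begin{proof}
Let $N$ be the set of neighbors of $u$ with later deadlines. For $\xi\in[0,1]^N$ and $v\in N$, let $\Phi_v(\xi)$ be the probability that $v$ is passive after $u$'s deadline if the offers to $u$ use the levels $\xi$. It suffices to show that $\Phi$ is a contraction in the maximum norm.

Fix all ranks except $y_v$. Until $v$ is chosen, the run does not depend on $y_v$. Hence the other vertices available at $u$'s deadline are the same for all $y_v$ that leave $v$ available. The levels $\xi$ matter to $v$ only if these vertices include $u$ and another of its neighbors. In that case, up to ties, $u$ chooses an available $v$ exactly when
\[
g(y_v)<\min_w\big\{g(y_w)+f(\xi_w)\big\}-f(\xi_v),
\]
where $w$ ranges over the other available neighbors. Moving $\xi$ by $\eta$ moves the right side by at most $\frac{2\eta}{8\sqrt2}$. As $g$ has slope at least $\kappa\Omega$, the probability moves by at most $\frac{\sqrt2(1+\Omega)}{7\Omega}\,\eta\le0.6\,\eta$.
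\end{proof}

\subsection{Notations and Basic Properties}

Once the ranks are fixed, the offers give each vertex a fixed preference order on its neighbors with later deadlines. When we delete vertices and rerun the algorithm, we keep the offers and the preference orders of $G$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Fix the ranks and a vertex $z$. At all times, a vertex on $z$'s side that is available in $G-z$ is available in $G$, and a vertex on the other side that is available in $G$ is available in $G-z$.
\end{lemma}
\begin{proof}
Both inclusions hold initially. Consider the deadline of a vertex $w$. On $w$'s side only $w$ is affected, and it ends up unavailable in both runs. For the opposite side, name the runs so that the first has the larger available set on $w$'s side and the smaller one on the opposite side. Suppose $w$ chooses $w'$ in the second run. Then $w$ is also available in the first run, with a subset of the options. So in the first run, either $w'$ is already unavailable or $w$ chooses it. This preserves the inclusion.
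\end{proof}

Now fix an edge $(u,v)$ where $u$ has the earlier deadline. Let $A$ be the event that $u$ is passive, and let $B$ be the event that $v$ is passive right after $u$'s deadline. Put
\[
p=\Pr[A],\qquad q=\Pr[B]=x_v^{(u)} .
\]

Given the ranks of all vertices other than $u$ and $v$, the \emph{reference run} is the run on $G-u-v$, stopped just before $u$'s deadline. Say that a rank $y_u$ is \emph{wanted} if some neighbor of $u$ reaches its deadline unmatched in this run and would choose $u$ if $u$ were added to its options. Any rank below a wanted rank is wanted. Let $\tau$ be the supremum of the wanted ranks, or $0$ if there are none. Define $\gamma$ for $v$ in the same way. Finally, let $a$ be the largest offer to $u$ from a neighbor available at the end of the reference run, or $0$ if there is none.

\begin{lemma}\label{lem:structure}
The run on $G$ has the following properties.
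\begin{enumerate}
\item If $y_u<\tau$, then $A$ occurs. If $y_v<\gamma$, then $B$ occurs.
\item If $y_u>\tau$ and $A$ does not occur, then $\alpha_u\ge a$.
\item If $y_u>\tau$, $y_v>\gamma$, and $1-g(y_v)-f(q)>a$, then $u$ chooses $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inserting $u$, $v$, or both into the reference run changes nothing until an inserted vertex is chosen. If $y_u<\tau$, then $u$ is therefore chosen before its deadline in $G-v$, and hence in $G$ by Lemma~\ref{lem:mono}. Likewise, if $y_v<\gamma$, then $v$ is chosen before $u$'s deadline in $G-u$, and hence in $G$.

If $y_u>\tau$, the run on $G-v$ agrees with the reference run. The neighbor offering $a$, if any, is on $v$'s side, so by Lemma~\ref{lem:mono} it is available in $G$ at $u$'s deadline. This proves the second property. If also $y_v>\gamma$, the run on $G$ itself agrees with the reference run, which proves the third.
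\end{proof}

\subsection{Analysis of Balanced Ranking}

When $u$ is not passive, we credit it with $\frac18-f(q)$ in the level account, whether or not it is matched. The remainder of its gain, which may be negative, goes to the rank account. That is, we define $\beta$ outside the event $A$ by
\[
\alpha_u=\kappa\beta+\tfrac18-f(q),
\]
and we define the rank account of the edge, in units of $\kappa$, by
\[
R=\one_A\,h(y_u)+\one_B\,h(y_v)+\one_{\bar A}\,\beta .
\]

\begin{lemma}[Level Account]\label{lem:level}
$\E[\alpha_u+\alpha_v]\ge\kappa\,\E[R]+\frac18(2-\sqrt2)$.
\end{lemma}
\begin{proof}
Let $q_1\le\dots\le q_k=q$ be the lookahead water levels of $v$ at the deadlines of its neighbors up to and including $u$, and let $q_0=0$. At the $i$-th of these deadlines, $v$ is chosen with probability $q_i-q_{i-1}$ and then gains $g(y_v)+f(q_i)$. Since $f$ is increasing,
\[
\E[\alpha_v]\ge\kappa\,\E[\one_B\,h(y_v)]+\sum_{i=1}^k(q_i-q_{i-1})f(q_i)
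\ge\kappa\,\E[\one_B\,h(y_v)]+\int_0^q f(x)\dd x .
\]
In the same way, $\E[\one_A\,\alpha_u]\ge\kappa\,\E[\one_A\,h(y_u)]+\int_0^pf(x)\dd x$. Adding $\E[\one_{\bar A}\,\alpha_u]$, we see that $\E[\alpha_u+\alpha_v]-\kappa\,\E[R]$ is at least one eighth of
\begin{equation}\label{eq:square}
\int_0^p\phi(x)\dd x+\int_0^q\phi(x)\dd x+(1-p)\big(1-\phi(q)\big)
=2-\sqrt2+\frac{(p+q-2+\sqrt2)^2}{2\sqrt2} .
\end{equation}
The right side is at least $2-\sqrt2$.
\end{proof}

\begin{lemma}[Rank Account]\label{lem:rank}
For any ranks of the other vertices, $\E_{y_u,y_v}[R]\ge\Omega+\Omega^2$.
\end{lemma}
\begin{proof}
Let $\theta$ be the smallest $y\in[\gamma,1]$ with $1-g(y)-f(q)\le a$, or $1$ if there is none. Put
\[
b=\begin{cases}1+\Omega-h(\theta)&\text{if }\theta<1,\\ -\Omega^2/2&\text{if }\theta=1.\end{cases}
\]
Then $\beta\ge b$ whenever $y_u>\tau$ and $u$ is not passive. For $\theta<1$, this restates $\alpha_u\ge a\ge1-g(\theta)-f(q)$. For $\theta=1$, it follows from $\alpha_u\ge0$, which gives
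\begin{equation}\label{eq:debt}
\beta\ge-\frac{\frac18-f(0)}{\kappa}=-\frac{1+\Omega}{7\sqrt2}>-0.16>-\frac{\Omega^2}{2}.
\end{equation}

\emph{Step 1: Averaging over the ranks.}
We apply Lemma~\ref{lem:structure}. If $y_u<\tau$, then $R\ge h(y_u)+\one[y_v<\gamma]\,h(y_v)$. If $y_u>\tau$ and $\gamma<y_v<\theta$, then $u$ chooses $v$, so $\beta=1+\Omega-h(y_v)$ and $R=1+\Omega$. For $y_u>\tau$ and all other $y_v$, we have $R\ge\min\{h(y_u),b\}+\one[y_v<\gamma]\,h(y_v)$. Let
\[
m=(\theta-\gamma)(1+\Omega)+(1-\theta+\gamma)\,b .
\]
Since $h\le1+\Omega$, the average of $R$ over $y_v$ is at least $\int_0^\gamma h(y)\dd y+\min\{h(y_u),m\}$ for every $y_u\ne\tau$. Therefore
\begin{equation}\label{eq:rank}
\E_{y_u,y_v}[R]\ge\int_0^\gamma h(y)\dd y+\int_0^1\min\{h(y),m\}\dd y .
\end{equation}

\emph{Step 2: Eliminating $\theta$.}
Let $r=\max\{0,\gamma-(1-\Omega)\}$. We claim that $m\ge1-\gamma-r^2/2$.

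Suppose $\theta<1$. The inequality $(1-\theta+s)\,h(\theta)\le\Omega+s$ is affine in $s$, and its cases $s=0$ and $s=\theta$ are the two bounds that define $h$. So it holds at $s=\gamma$, and
\[
m=1+\Omega-(1-\theta+\gamma)\,h(\theta)\ge1-\gamma .
\]
If $\theta=1$, we use $1-\gamma\ge\Omega-r$ and $\gamma\le1$ to get
\[
m=(1-\gamma)(1+\Omega)-\frac{\gamma\,\Omega^2}{2}
\ge1-\gamma+\Omega(\Omega-r)-\frac{\Omega^2}{2}
=1-\gamma-\frac{r^2}{2}+\frac{(\Omega-r)^2}{2}.
\]

\emph{Step 3: Integrating.}
Replace $m$ by $1-\gamma-r^2/2$ in Eqn.~\eqref{eq:rank}, and recall that $\ln\Omega=-\Omega$. If $\gamma\le1-\Omega$, then $r=0$ and $h$ reaches the value $1-\gamma$ at $y=1-\frac{\Omega}{1-\gamma}$, on its hyperbolic piece. The two integrals are
\[
-\Omega\ln(1-\gamma)\qquad\text{and}\qquad \Omega^2+\Omega\ln(1-\gamma)+\Omega .
\]
If $\gamma>1-\Omega$, then $1-\gamma-r^2/2=\Omega-r-r^2/2\le h(0)$, and the two integrals are
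\[
\Omega^2+r+\frac{r^2}{2}\qquad\text{and}\qquad\Omega-r-\frac{r^2}{2}.
\]
In both cases their sum is exactly $\Omega+\Omega^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
Since $\kappa(\Omega+\Omega^2)=\frac78\Omega$, Lemmas~\ref{lem:level} and~\ref{lem:rank} give $\E[\alpha_u+\alpha_v]\ge\frac78\Omega+\frac18(2-\sqrt2)$ for every edge. Apply Lemma~\ref{lem:pd}.
\end{proof}

\paragraph{Approximate Water Levels.}
Like~\cite{HTWZ}, we have analyzed the algorithm with exact levels. They can be approximated by iterating the contraction $\Phi$, estimating its values from simulations with fresh ranks. Suppose the levels used lie in $[0,1]$ and are within $\eta$ of the true probabilities. Lemmas~\ref{lem:structure} and~\ref{lem:rank} then hold with the level used in place of $q$, and Lemma~\ref{lem:level} loses at most $\frac{3\eta}{8\sqrt2}$.

\section{Eager Water-Filling Algorithm}

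In this section $G$ is any graph, and the price function is
\[
f(x)=\min\Big\{\frac14+\frac78x,\ \ell(x)\Big\},\qquad\text{where }\ \ell(x)=\frac{103}{300}+\frac7{12}x .
\]
The two lines cross at $x=\frac8{25}$. Let $F(x)=\int_0^xf(s)\dd s$.

In the algorithm of~\cite{HTWZ}, a vertex $u$ acts twice. Each time, it is continuously matched to those of its present neighbors $v$ that have the lowest water level.
\begin{enumerate}
\item On arrival, $u$ continues as long as $f(x_u)+f(x_v)<1$ for such a neighbor.
\item At its deadline, $u$ continues until it is full or all its present neighbors are full.
\end{enumerate}
No level exceeds $1$ in the first step, because $f(0)+f(1)>1$. In both steps, matching an amount $\mathrm{d}x$ gives $f(x_v)\dd x$ to $v$ and $(1-f(x_v))\dd x$ to $u$.

\subsection{Analysis of Eager Water-filling}

Fix an edge $(u,v)$ where $u$ has the earlier deadline. Let $p$ be the level of $u$ just before that deadline, and let $q$ be the level of $v$ just after it. The following bounds are those of~\cite{HTWZ}.

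\begin{lemma}\label{lem:gain}
If $q=1$, then $\alpha_v\ge F(1)$. If $q<1$ and $v$ arrives before $u$, then
\begin{equation}\label{eq:vfirst}
\alpha_u+\alpha_v\ge F(q)+1-f(q).
\end{equation}
If $q<1$ and $u$ arrives before $v$, then for some $t$ with $f(t)\ge1-f(p)$,
\begin{equation}\label{eq:ufirst}
\alpha_u+\alpha_v\ge F(p)+(1-p)\big(1-f(q)\big)+F(q)+\big(tf(t)-F(t)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $t_w$ be the level of a vertex $w$ at the end of its arrival step. During that step its rate of gain only falls, and it ends no lower than $f(t_w)$. So $w$ gains at least $t_wf(t_w)\ge F(t_w)$ on arrival. From then until its deadline, it gains at rate $f(x_w)$. In particular,
\[
\alpha_v\ge F(q)+t_vf(t_v)-F(t_v)\ge F(q),
\]
and $u$ has gained at least $F(p)$ before its deadline. If $q<1$, then $u$ fills up at its deadline and gains at rate at least $1-f(q)$ while doing so.

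If $v$ arrives first, the stopping rule at $u$'s arrival gives $f(t_u)\ge1-f(q)$. So $u$ gains at rate at least $1-f(q)$ throughout, which proves Eqn.~\eqref{eq:vfirst}. If $u$ arrives first, the stopping rule at $v$'s arrival gives $f(t_v)\ge1-f(p)$, and Eqn.~\eqref{eq:ufirst} holds with $t=t_v$.
\end{proof}

\subsection{Evaluating the Lower Bound}

The region between the graphs of $\ell$ and $f$ is a triangle of area $\frac12\cdot\frac8{25}\cdot\frac7{75}=\frac{28}{1875}$. Hence
\begin{equation}\label{eq:F1}
F(x)\ge Q(x):=\frac7{24}x^2+\frac{103}{300}x-\frac{28}{1875}.
\end{equation}
Since $f(0)=\frac14$ and $0\le f'\le\frac78$, we also have
\begin{align}
F(x)&\ge\frac87\int_0^xf(s)f'(s)\dd s=\frac47f(x)^2-\frac1{28},\label{eq:F2}\\
xf(x)-F(x)&\ge\frac87\int_0^x\big(f(x)-f(s)\big)f'(s)\dd s=\frac47\Big(f(x)-\frac14\Big)^2.\label{eq:F3}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:ewf}]
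By Lemma~\ref{lem:pd}, it suffices to show that each bound in Lemma~\ref{lem:gain} is at least $0.592$. The first is $F(1)\ge Q(1)>0.62$. The right side of Eqn.~\eqref{eq:vfirst} is at least
\[
Q(q)+1-\ell(q)=\frac7{24}\Big(q-\frac{72}{175}\Big)^2+0.592+\frac{19}{52500}.
\]

By Eqn.~\eqref{eq:F3}, the right side of Eqn.~\eqref{eq:ufirst} is at least
\begin{equation}\label{eq:pq}
F(p)+(1-p)\big(1-f(q)\big)+F(q)+\frac47\max\Big\{0,\ \frac34-f(p)\Big\}^2 .
\end{equation}
Let $p^*=\frac{122}{175}$, so that $f(p^*)=\ell(p^*)=\frac34$. For $p>p^*$, the derivative of~\eqref{eq:pq} in $p$ is $f(p)+f(q)-1\ge0$. We may thus assume $p\le p^*$, and then $\frac34-f(p)\ge\frac34-\ell(p)\ge0$. Next, Eqn.~\eqref{eq:F2} eliminates $q$:
\[
F(q)-(1-p)f(q)\ge\frac47f(q)^2-(1-p)f(q)-\frac1{28}\ge-\frac7{16}(1-p)^2-\frac1{28}.
\]
Together with Eqn.~\eqref{eq:F1}, this shows that~\eqref{eq:pq} is at least
\[
Q(p)+(1-p)-\frac7{16}(1-p)^2-\frac1{28}+\frac47\Big(\frac34-\ell(p)\Big)^2
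=\frac7{144}\Big(p-\frac{19}{35}\Big)^2+0.592+\frac1{35000}.
\]
All three bounds exceed $0.592$.
\end{proof}

\section{Future Directions}

\paragraph{More Weight on Water Levels.}
The weight $\frac18$ is limited by Eqn.~\eqref{eq:debt}: the rank account can absorb a debt of $\Omega^2/2$, and we use nearly all of it. An analysis that tolerates a larger debt would move the ratio of Balanced Ranking toward $2-\sqrt2$.

\paragraph{History-based Prices.}
It would be interesting to find explicit prices that attain the fractional ratio $0.599$ of~\cite{TZ,HTWZ26} with a similarly short verification.

\end{document}
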